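\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}

\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sat}{Sat}

\begin{document}

\title[Taut surfaces with a proper $\R$-action]
{A short proof of the classification of taut, Stein surfaces with a proper $\R$-action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iannuzzi and Trapani classified the taut, Stein surfaces on which $\R$ acts properly
and showed that their universal globalizations are Stein. We give a short proof of
this theorem which quotes only classical function theory. The same argument
determines the taut surfaces with a proper $\R$-action which are not Stein.
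\end{abstract}

\maketitle

\section{Introduction}

An action of $\R$ by biholomorphisms on a complex manifold $X$ extends to a local
holomorphic action of $\C$. Its \emph{universal globalization} is a complex
$\C$-manifold $X^*=\C\cdot X$, containing $X$ as an $\R$-invariant open set, to which
all $\R$-equivariant holomorphic maps from $X$ to $\C$-manifolds extend
holomorphically and $\C$-equivariantly. For $X$ Stein it exists as a possibly
non-Hausdorff manifold (\cite{HeIa}), and it is Hausdorff if $X$ is also taut
(\cite{Ian}). If in addition $\dim X=2$ and the action is proper, a theorem of
C.~Miebach and K.~Oeljeklaus says that $X^*$ is a principal $\C$-bundle over a
Riemann surface $S$ (\cite{MiOe}).

Building on these results, A.~Iannuzzi and S.~Trapani showed that such surfaces fall
into the three families of \emph{models} below. A Riemann surface is called
hyperbolic if it is covered by the unit disk $\Delta$. Continuous
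(pluri)subharmonic functions take values in $[-\infty,\infty)$ and may be identically
$-\infty$. In every model $\R$ acts by translating $z$.

\medskip\noindent
{\bf Type CH.} {\it The quotients $(H\times\Delta)/\Gamma$. Here $S=\Delta/\Gamma$ is
compact hyperbolic with deck group $\Gamma$, the set $H\subsetneq\C$ is an open
horizontal strip or half plane, and $\gamma\cdot(z,w)=(z+\Psi(\gamma),\gamma w)$ for a
non zero homomorphism $\Psi:\Gamma\to\R$.}

\medskip\noindent
{\bf Type NCH.} {\it The domains $\{(z,p)\in\C\times S: a(p)<\im z<-b(p)\}$. Here $S$
is non compact hyperbolic, $a$ and $b$ are continuous and subharmonic, and at every
point $a+b<0$ and $\max(a,b)>-\infty$.}

\medskip\noindent
{\bf Type NCNH.} {\it The domains given by the same formula over $S=\C$ or $\C^*$,
where one of $a,b$ is identically $-\infty$ and the other is real valued, continuous,
subharmonic and not harmonic.}

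\begin{thm}[\cite{IaTr}, Thm.~6.1]
All models are taut and Stein. Conversely, up to $\R$-equivariant biholomorphism, every
taut, Stein surface with a proper $\R$-action is a model, and its universal
globalization is Stein.
\end{thm}

The purpose of this note is to give a simpler proof, which assumes none of the results
mentioned so far. In the converse part Steinness is used only at the very last step,
so one also obtains the following complement.

\begin{thm}
A taut surface with a proper $\R$-action which is not Stein is $\R$-equivariantly
biholomorphic to $H\times S$, with $H$ as above and $S$ compact hyperbolic.
\end{thm}

One step of \cite{IaTr} can already be shortened by later work. There the
globalization of a model of type CH is shown to be Stein by compactifying it and
applying a theorem of T.~Ueda (\cite{Ued}). One can instead build an exhaustion from
the squared distance to a harmonic section, see \cite{Ohs}, \cite{KoUe}, \cite{Tak};
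for disk bundles this idea goes back to \cite{DiOh}. Lemma \ref{HODGE} reproduces
this known argument. With respect to the proof so amended, we make three
simplifications.

\smallskip
(1) Tautness of all models follows from one inequality (Lemma \ref{ESTIMATE}) and
Montel's theorem. The inequality starts from the splitting of the Riesz measure used
in \cite{IaTr}, Thm.~3.4. It replaces Lemmas 3.1--3.3 of that paper, and the theorems
of Abate and of Thai and Huong quoted there are no longer needed.

\smallskip
(2) Over a compact base, the function which proves Steinness also gives the normal
form, by the maximum principle. This removes the argument with positive currents and
the case distinctions of \cite{IaTr}, Sect.~4.

\smallskip
(3) The bundle is constructed directly from the local orbits in $X$, with no
globalization theory. The continuity in Lemma \ref{AB}, Lemma \ref{BOUNDED} and the
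idea of applying Rad\'o's theorem are adapted from \cite{MiOe}. There Rad\'o's theorem
yields a meromorphic transition function, which is then ruled out by studying a family
of auxiliary Stein surfaces. Here it is applied to a function with values in a half
plane, and the maximum principle concludes at once.

\smallskip
Plurisubharmonicity in Lemma \ref{AB} is due to F.~Forstneri\v c for Stein manifolds
(\cite{For}). We deduce it from tautness, as is customary for Hartogs domains
(cf.~\cite{TTTD}, Sect.~4). The short Liouville argument in Proposition \ref{NONCOMPACT}
is that of \cite{IaTr}, Prop.~5.3. Another approach to the bundle structure, through
moment maps and Fourier transforms of holomorphic forms, is developed in \cite{Gan},
Sect.~5, for certain $\R^{n-1}$-actions in dimension $n$.

\smallskip
Section 2 lists the classical tools and constructs the bundle. Section 3 deals with
tautness. Sections 4 and 5 treat compact and non compact bases, and Section 6 collects
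the conclusions.

\section{Preliminaries}

Manifolds are connected, and actions are smooth and by biholomorphisms. A manifold $X$
is \emph{taut} if each sequence of holomorphic maps $\Delta\to X$ which is not
compactly divergent has a subsequence converging locally uniformly to a map into $X$.
This applies in particular to any sequence which converges at one point. Hence a
holomorphic map $F$ from $\C$ to a taut manifold is constant, as one sees by
differentiating $\zeta\mapsto F(\zeta_0+n\zeta)$ at $0$.

Besides uniformization and the standard properties of holomorphic and subharmonic
functions, we use the following classical facts.

\begin{itemize}
\item[(A)] (Rad\'o) A continuous function on a complex manifold which is holomorphic
outside its zero set is holomorphic (\cite{Rud}, \S15.1).

\item[(B)] A continuous subharmonic function $\not\equiv-\infty$ on a disk is finite at
all points of almost every concentric circle. Indeed, the map $w\mapsto|w|$ sends
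compact polar sets to sets of zero length (\cite{Ran}, \S5.3).

\item[(C)] On a compact Riemann surface every smooth $(0,1)$-form can be written as
$\bar\omega+\bar\partial h$, with $\omega$ a holomorphic $1$-form and $h$ a smooth
function. A non compact Riemann surface $S$ is Stein and $H^1(S,\mathcal O)=0$
(\cite{Fos}, \S19 and \S26).

\item[(D)] (Grauert, Narasimhan) A complex manifold with a continuous, strictly
plurisubharmonic exhaustion is Stein (\cite{Nar}).
\end{itemize}

Let $\pi:P\to S$ be a holomorphic principal $\C$-bundle over a Riemann surface. By a
\emph{strip domain} in $P$ we mean a set $\{\alpha<0,\ \beta<0\}$, where $\alpha,\beta$
are continuous plurisubharmonic functions on $P$ such that $\alpha+\beta<0$,
$\max(\alpha,\beta)>-\infty$ and
\begin{equation}\label{EQUIV}
\alpha(\lambda\cdot x)=\alpha(x)-\im\lambda,\qquad
\beta(\lambda\cdot x)=\beta(x)+\im\lambda .
\end{equation}
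Every model is a strip domain in $(\C\times\Delta)/\Gamma$ or in $\C\times S$: take
$\alpha=a-\im z$ and $\beta=b+\im z$, with $a,b$ constant for type CH.

\begin{lem}\label{STRIP}
Let $X$ be a strip domain in $P$. Then $\R$ acts properly on $X$ and $X^*=P$. If $P$ is
Stein, so is $X$.
\end{lem}

\begin{proof}
Properness is inherited from $P$. Let $f$ be an $\R$-equivariant holomorphic map from
$X$ to a $\C$-manifold and let $x\in P$. The map
$\lambda\mapsto(-\lambda)\cdot f(\lambda\cdot x)$ is holomorphic on the non empty strip
$\{\alpha(x)<\im\lambda<-\beta(x)\}$ and independent of $\re\lambda$, so it is constant.
Its value defines a $\C$-equivariant extension of $f$ to $P$, which is holomorphic
because the same $\lambda$ serves for all points near $x$.

If $\rho$ is a smooth, strictly plurisubharmonic exhaustion of $P$, then (D) applies to
the function $\rho-1/\max(\alpha,\beta,-1)$ on $X$.
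\end{proof}

In the rest of this section $X$ is a taut surface with a proper $\R$-action, and we show
that it is a strip domain. The isotropy groups are compact, hence trivial, so the
generating vector field $\xi$ has no zeros. Let $(\alpha(x),-\beta(x))$ be the maximal
interval of existence of the integral curve of $J\xi$ starting at $x$, where $J$ is the
complex structure. Put
$$\Sigma_x=\{\lambda\in\C:\alpha(x)<\im\lambda<-\beta(x)\},\qquad
(s+it)\cdot x=s\cdot\exp(tJ\xi)(x).$$
The fields $\xi$ and $J\xi$ commute and have holomorphic flows. By the basic theory of
differential equations, $\alpha$ and $\beta$ are negative and upper semicontinuous, and
$\lambda\cdot x$ is holomorphic on $\{(\lambda,x):\lambda\in\Sigma_x\}$. Moreover, for
$\lambda\in\Sigma_x$ one has \eqref{EQUIV} and
$\mu\cdot(\lambda\cdot x)=(\mu+\lambda)\cdot x$ for all
$\mu\in\Sigma_{\lambda\cdot x}$. Thus the local orbits $\Sigma_x\cdot x$ partition $X$.
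We write $\Sat(A)$ for the union of those which meet a set $A$. Since $\alpha$ is
negative and upper semicontinuous,
\begin{equation}\label{ESCAPE}
\text{a sequence along which $\alpha\to0$ has no limit point in $X$.}
\end{equation}

\begin{lem}\label{AB}
One has $\max(\alpha,\beta)>-\infty$, and both functions are continuous and
plurisubharmonic on $X$.
\end{lem}

\begin{proof}
The orbit maps are not constant, so $\Sigma_x\neq\C$ by tautness. This is the first
claim. Reversing the action exchanges $\alpha$ and $\beta$, so it remains to consider
$\alpha$.

If $\alpha$ is not continuous at $x$, there are $x_n\to x$ and $c\in\R$ with
$\alpha(x_n)<c<\alpha(x)$. Fix $0<\delta<-\beta(x)$. For large $n$ the maps
$\lambda\mapsto\lambda\cdot x_n$ are defined on $T=\{c<\im\lambda<\delta\}\cong\Delta$,
and they converge at $0$. So a subsequence converges to a holomorphic map $T\to X$,
which equals $\lambda\cdot x$ on $T\cap\Sigma_x$. Then $(it)\cdot x$ has a limit as
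$t\downarrow\alpha(x)$, contradicting \eqref{ESCAPE}.

Next let $g:\Delta\to X$ be holomorphic and let $h$ be harmonic near $\zeta_0\in\Delta$,
with $\alpha\circ g\le h$ and equality at $\zeta_0$. On a small disk $U$ around
$\zeta_0$ one has $\sup_Uh<0$ and $h=\im f$ with $f$ holomorphic. For large $n$ the
formula
$$F_n(\zeta)=(f(\zeta)+i/n)\cdot g(\zeta)$$
defines holomorphic maps $U\to X$. By \eqref{ESCAPE}, the sequence $F_n(\zeta_0)$ has no
limit point. By tautness $F_n$ converges at no point of $U$. But it converges wherever
$\alpha\circ g<h$, so $\alpha\circ g=h$ on $U$. Thus the difference of $\alpha\circ g$
and any harmonic function is constant near each finite local maximum, and
$\alpha\circ g$ is subharmonic.
\end{proof}

\begin{lem}\label{BOUNDED}
Let $x_n\to x$ and $\lambda_n\cdot x_n\to y$ in $X$, with $\im\lambda_n$ bounded. Then a
subsequence of $\lambda_n$ converges to some $\lambda\in\Sigma_x$, and
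$y=\lambda\cdot x$.
\end{lem}

\begin{proof}
We may assume that $t_n=\im\lambda_n$ tends to $t\in\R$. Continuity and \eqref{EQUIV}
give $\alpha(x)-t=\alpha(y)<0$ and $\beta(x)+t=\beta(y)<0$. Hence $it\in\Sigma_x$ and
$(it_n)\cdot x_n\to(it)\cdot x$. Now $\re\lambda_n$ is bounded, because $\R$ acts
properly.
\end{proof}

\begin{lem}\label{SLICE}
Every $x\in X$ is the center of an embedded holomorphic disk $D$ such that
\begin{itemize}
\item[(i)] $\Phi(\lambda,p)=\lambda\cdot p$ maps
$\{(\lambda,p):p\in D,\ \lambda\in\Sigma_p\}$ biholomorphically onto the open set
$\Sat(D)$,
\item[(ii)] $\Sat(K)$ is closed in $X$ for almost every closed concentric disk
$K\subset D$.
\end{itemize}
\end{lem}

\begin{proof}
By symmetry we may assume $\alpha(x)>c$ for some $c\in\R$. Take a disk $D$ centered at
$x$ and transverse to $\xi$, on which $\alpha>c$.

(i) It suffices to make $\Phi$ injective by shrinking $D$. If this is impossible, there
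are $p_n,q_n\to x$ in $D$ and $\lambda_n\ne0$ with $q_n=\lambda_n\cdot p_n$. Then
$\im\lambda_n=\alpha(p_n)-\alpha(q_n)\to0$. By Lemma \ref{BOUNDED} a subsequence of
$\lambda_n$ tends to a real number fixing $x$, that is, to $0$. Now
$\Phi(\lambda_n,p_n)=\Phi(0,q_n)$ contradicts the inverse function theorem at $(0,x)$.

(ii) Suppose that $\beta\equiv-\infty$ on $D$. Then the same holds on the open set
$\Sat(D)$, hence on $X$, and $\alpha$ is finite everywhere. By \eqref{EQUIV} the
boundedness assumption of Lemma \ref{BOUNDED} is then automatic, so every $\Sat(K)$ is
closed.

Otherwise, by (B), for almost every $K$ both $\alpha$ and $\beta$ are bounded on the
circle $\partial K$. Then $\Sat(\partial K)$ is closed by Lemma \ref{BOUNDED}. Its open
complement is the disjoint union of the open set $W=\Sat(K\setminus\partial K)$ and of
$Z=X\setminus\Sat(K)$. Let $\tau$ be the first component of $\Phi^{-1}$, so that
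$\im\tau>c$, and define
$$f=\frac1{\tau-ic}\ \text{ on }W,\qquad f=0\ \text{ on }Z.$$
If a sequence $y_n\in W$ converges to a point of $Z$, then $\im\tau(y_n)\to+\infty$, for
otherwise Lemma \ref{BOUNDED} would put the limit in $\Sat(K)$. So $f$ is continuous on
$W\cup Z$, and holomorphic by (A). Finally $\im f\le0$, with equality exactly on $Z$. By
the maximum principle $Z$ is open.
\end{proof}

\begin{theorem}\label{BUNDLE}
A taut surface $X$ with a proper $\R$-action is $\R$-equivariantly biholomorphic to a
strip domain in a principal $\C$-bundle over a Riemann surface.
\end{theorem}

\begin{proof}
Let $\pi:X\to S$ be the topological quotient by the local orbits. Suppose
$\pi(x)\ne\pi(y)$, and take $D$ centered at $x$ as in Lemma \ref{SLICE}. The orbit of
$y$ meets $D$ at most once, so it misses some disk $K$ with $\Sat(K)$ closed. The open
sets $\Sat(K\setminus\partial K)$ and $X\setminus\Sat(K)$ separate the two orbits. Hence
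$S$ is Hausdorff.

Let $D_j$ range over the disks of Lemma \ref{SLICE} and write
$\Phi_j^{-1}=(\tau_j,p_j)$. The maps $p_j$ induce holomorphically compatible charts on
the open sets $U_j=\pi(D_j)$, so $S$ is a Riemann surface. As
$\tau_j(\lambda\cdot y)=\tau_j(y)+\lambda$, the differences $\tau_j-\tau_k$ descend to a
holomorphic cocycle on $S$. It glues the products $\C\times U_j$ to a principal bundle
$P$, and the maps $(\tau_j,\pi)$ to an $\R$-equivariant open embedding $X\to P$.

Over $U_j\cong D_j$ the image is $\{(z,p):\alpha(p)<\im z<-\beta(p)\}$. In particular it
meets every fiber, so $\alpha$ and $\beta$ have unique extensions to $P$ satisfying
\eqref{EQUIV}, given locally by $\alpha(p)-\im z$ and $\beta(p)+\im z$. By Lemma
\ref{AB} they exhibit $X$ as a strip domain.
\end{proof}

\section{Taut $\R$-invariant domains in $\C^2$}

For a function $a$ on $\C$ set $\Omega_a=\{(z,w)\in\C^2:a(w)<\im z\}$. The following
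inequality bounds the second component of a holomorphic disk in $\Omega_a$ in terms of
the center of the disk.

\begin{lem}\label{ESTIMATE}
Let $a:\C\to\R$ be continuous, subharmonic and not harmonic. There are $m>0$ and a
locally bounded function $v$ on $\C$ such that every holomorphic map
$(f,g):\Delta\to\Omega_a$ satisfies
$$m\log^+|g(\zeta)|\ \le\ \frac{1+|\zeta|}{1-|\zeta|}\,\bigl(\im f(0)-v(g(0))\bigr).$$
\end{lem}

\begin{proof}
Let $\mu$ be the restriction of the Riesz measure of $a$ to a disk where it has mass
$m>0$, and let $c(w)=\int\log|w-t|\,d\mu(t)$. The Laplacian of $a-c$ is a non negative
measure, so $a=c+v$ with $v$ subharmonic on $\C$ (cf.~\cite{Ran}, \S3.7). Both summands
are locally bounded above and their sum is locally bounded, so both are locally
bounded. Since $c(w)-m\log|w|\to0$ at infinity, $c-m\log^+|w|$ is bounded. After
subtracting a constant from $v$ we get
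$$m\log^+|w|+v(w)\le a(w)\qquad(w\in\C).$$
Denote by $M_r$ the mean over $|\zeta|=r<1$. As $a\circ g<\im f$ and $v\circ g$ is
subharmonic,
$$m\,M_r(\log^+|g|)\le M_r(\im f)-M_r(v\circ g)\le\im f(0)-v(g(0)).$$
For $|\zeta|<r$ the non negative subharmonic function $\log^+|g|$ is bounded by its
Poisson integral, hence by $\frac{r+|\zeta|}{r-|\zeta|}M_r(\log^+|g|)$. Now let $r\to1$.
\end{proof}

\begin{pro}\label{TAUT}
Every model is taut.
\end{pro}

\begin{proof}
Pulling back a model $X$ to the universal covering $\tilde S$ of its base gives a
covering
$$\tilde X=\{(z,w)\in\C\times\tilde S:a(w)<\im z<-b(w)\}\longrightarrow X,$$
with $a,b$ continuous, subharmonic and $\max(a,b)>-\infty$. Either $\tilde S=\Delta$ or,
up to the sign of $z$, one has $\tilde X=\Omega_a$ with $a$ as in Lemma \ref{ESTIMATE}.

Let $F_n:\Delta\to X$ be a sequence of holomorphic maps which is not compactly
divergent. After passing to a subsequence and composing with a convergent sequence in
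${\rm Aut}(\Delta)$, we may assume that $F_n(0)$ converges. Choose liftings $(f_n,g_n)$
whose values at $0$ converge in $\tilde X$. The $g_n$ are locally uniformly bounded,
trivially if $\tilde S=\Delta$ and by Lemma \ref{ESTIMATE} otherwise. So we may assume
that they converge to a holomorphic map $g$, with values in $\tilde S$ by the maximum
principle.

Since $a,b$ are continuous and $\max(a,b)>-\infty$, every point of $\Delta$ has a
neighborhood on which one of the sequences $a\circ g_n$, $b\circ g_n$ is eventually
uniformly bounded below. There the $f_n$ eventually take values in a fixed half plane.
Hence they form a normal family on $\Delta$ and, as $f_n(0)$ converges, a subsequence
tends to a holomorphic function $f$. The subharmonic functions $a\circ g-\im f$ and
$b\circ g+\im f$ are non positive, and negative at $0$. So they are negative, and
$(f,g)$ maps into $\tilde X$. Its projection to $X$ is the required limit.
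\end{proof}

\section{Surfaces with compact base}

Both propositions of this section rest on the function $u$ of the next lemma
(cf.~\cite{Ohs}, \cite{KoUe}, \cite{Tak}).

\begin{lem}\label{HODGE}
Let $\pi:P\to S$ be a holomorphic principal $\C$-bundle over a compact Riemann surface.
There are a smooth function $u:P\to\C$ and a holomorphic $1$-form $\omega$ on $S$ with
$$u(\lambda\cdot x)=u(x)+\lambda,\qquad\bar\partial u=\pi^*\bar\omega .$$
In particular $\partial\bar\partial u=0$. If $\omega\ne0$, then $P$ is Stein.
\end{lem}

\begin{proof}
Patching the fiber coordinates of local trivializations by a partition of unity on $S$
gives a function $u_0$ with the first property. Locally it differs from a holomorphic
fiber coordinate by a function on $S$. Hence $\bar\partial u_0$ is the pull-back of a
$(0,1)$-form, which we write as $\bar\omega+\bar\partial h$ by (C). Put
$u=u_0-h\circ\pi$.

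Let $\omega\neq0$ and choose a smooth real function $\chi$ on $S$ which is strictly
subharmonic near the finitely many zeros of $\omega$. For small $\varepsilon>0$ the form
$\theta=i\omega\wedge\bar\omega+\varepsilon\,i\partial\bar\partial\chi$ is positive on
all of $S$. Then
$$i\partial\bar\partial\bigl(|u|^2+\varepsilon\,\chi\circ\pi\bigr)
=i\,\partial u\wedge\overline{\partial u}+\pi^*\theta$$
is positive, since $\partial u$ does not vanish on non zero vertical vectors. The
function $|u|^2+\varepsilon\,\chi\circ\pi$ is an exhaustion, because
$(u,\pi):P\to\C\times S$ is a diffeomorphism. So (D) applies.
\end{proof}

\begin{pro}\label{CH}
A model of type {\rm CH} is Stein, and so is its universal globalization
$(\C\times\Delta)/\Gamma$.
\end{pro}

\begin{proof}
By Lemmas \ref{STRIP} and \ref{HODGE} we only need to check that $\omega\neq0$ for this
bundle. If $\omega=0$, then $u$ lifts to $z+k(w)$, with $k$ holomorphic and
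$k\circ\gamma=k-\Psi(\gamma)$. Thus $\im k$ descends to a harmonic function on the
compact surface $S$. So $k$ is constant and $\Psi=0$, a contradiction.
\end{proof}

\begin{pro}\label{COMPACT}
Let $X\subset P$ be a taut strip domain over a compact Riemann surface $S$. Then $S$ is
hyperbolic, and $X$ is $\R$-equivariantly biholomorphic to a model of type {\rm CH} or
to a product $H\times S$.
\end{pro}

\begin{proof}
The functions $\alpha+\im u$ and $\beta-\im u$ are plurisubharmonic and $\C$-invariant.
They descend to $S$, so they are constants $A,B\in[-\infty,\infty)$, not both $-\infty$.
Therefore
$$X=u^{-1}(H),\qquad H=\{A<\im z<-B\}\neq\C .$$
Let $\tilde S\to S$ be the universal covering, $\Gamma$ its deck group and $F$ a
primitive of $\omega$ on $\tilde S$. On the pull-back of $P$ to $\tilde S$ the function
$$z=u-F-\bar F$$
is holomorphic and $\C$-equivariant, so it trivializes this bundle. Moreover
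$\im z=\im u$, and $\Psi(\gamma):=z\circ\gamma-z=-2\re(F\circ\gamma-F)$ is a real
constant, additive in $\gamma\in\Gamma$. Hence $X=(H\times\tilde S)/\Gamma$, with
$\gamma\cdot(z,w)=(z+\Psi(\gamma),\gamma w)$. As all holomorphic maps $\C\to X$ are
constant, $\tilde S=\Delta$. One obtains a model of type CH if $\Psi\ne0$, and
$H\times S$ if $\Psi=0$.
\end{proof}

\section{Surfaces with non compact base}

\begin{pro}\label{NC}
A model of type {\rm NCH} or {\rm NCNH} is Stein, and so is its universal globalization
$\C\times S$.
\end{pro}

\begin{proof}
The product $\C\times S$ is Stein by (C), so Lemma \ref{STRIP} applies.
\end{proof}

\begin{pro}\label{NONCOMPACT}
A taut strip domain $X\subset P$ over a non compact Riemann surface $S$ is
$\R$-equivariantly biholomorphic to a model of type {\rm NCH} or {\rm NCNH}.
\end{pro}

\begin{proof}
By (C) we may take $P=\C\times S$. Then $X=\{a<\im z<-b\}$, with $a=\alpha(0,\cdot)$ and
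$b=\beta(0,\cdot)$. If $S$ is hyperbolic, this is a model of type NCH.

Otherwise $S$ is $\C$ or $\C^*$, and we lift $a$ and $b$ to the universal covering $\C$.
By Liouville's theorem the negative subharmonic function $a+b$ is a constant, possibly
$-\infty$. If $a$ were harmonic, say $a=\im f$ with $f$ entire, then for small
$\varepsilon>0$ the map $w\mapsto(f(w)+i\varepsilon,w)$ would induce a non constant
holomorphic map $\C\to X$. So $a$ is not harmonic, and by symmetry neither is $b$. Two
subharmonic functions with a finite constant sum are harmonic, hence
$a+b\equiv-\infty$. Subharmonic functions $\not\equiv-\infty$ are finite almost
everywhere, so one of $a,b$ is identically $-\infty$. The other is then real valued, and
$X$ is of type NCNH.
\end{proof}

\section{The classification}

The next statement contains both theorems of the introduction.

\begin{theorem}\label{MAIN}
{\rm (i)} Each model is a taut, Stein surface on which $\R$ acts properly, and its
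universal globalization is Stein.

{\rm (ii)} Let $X$ be a taut surface with a proper $\R$-action. If $X$ is Stein, it is
$\R$-equivariantly biholomorphic to a model, and so $X^*$ is Stein. If not, it is
$\R$-equivariantly biholomorphic to $H\times S$, with $H\subsetneq\C$ a horizontal strip
or half plane and $S$ compact hyperbolic.
\end{theorem}

\begin{proof}
Part (i) follows from Lemma \ref{STRIP} and Propositions \ref{TAUT}, \ref{CH} and
\ref{NC}. For (ii), Theorem \ref{BUNDLE} and Propositions \ref{COMPACT} and
\ref{NONCOMPACT} show that $X$ is a model or a product $H\times S$. The models are
Stein. The products are not, since they contain compact curves.
\end{proof}

We also recover Theorem 3.4 of \cite{IaTr}.

\begin{cor}
For $a:\C\to[-\infty,\infty)$ upper semicontinuous, $\Omega_a$ is taut precisely when
$a$ is finite, continuous, subharmonic and not harmonic.
\end{cor}

\begin{proof}
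The conditions are sufficient by Proposition \ref{TAUT}. Conversely, let $\Omega_a$ be
taut. For the action by translations one has $\alpha=a(w)-\im z$ and
$\beta\equiv-\infty$, so $a$ is finite, continuous and subharmonic by Lemma \ref{AB}. If
$a=\im f$ with $f$ entire, then $w\mapsto(f(w)+i,w)$ maps $\C$ into $\Omega_a$, which is
impossible.
\end{proof}

\end{document}
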